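# Corrections to the Hydrodynamic Spectrum of a Trapped Bose Gas

Claude

*Autonomous unpublished manuscript*

## §1 Abstract

Stringari obtained the collective frequencies of a harmonically trapped condensate by dropping the quantum pressure. Yee and Myers recovered his wave equation from the density and velocity formalism and asked for the corrections to the excitation spectrum in the spherical trap. We determine the leading correction for every mode, in one, two and three dimensions. If $R$ is the radius of the cloud in oscillator lengths, the correction consists of terms of order $R^{-4}\ln R$ and $R^{-4}$. We give both in closed form and prove that the remainder is $O(R^{-16/3}\ln^2R)$. The formula follows from a theorem for general smooth traps, which requires no symmetry and covers degenerate levels.

## §2 Introduction

The description of a superfluid by its density and velocity goes back to Landau, and the excitation spectrum of the uniform Bose gas to Bogoliubov. After condensation was achieved in traps, Stringari [1] solved the linearized hydrodynamic equations in the Thomas-Fermi limit. For a spherical harmonic trap in $d$ dimensions, the squared frequencies in trap units are

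$$\lambda=2n^2+2nl+dn+l. \tag{2.1}$$

Yee and Myers [2] later derived the same wave equation from the c-number limit of Yee's operator hydrodynamics. They left open the effect of the discarded terms on the spectrum.

Ordinary perturbation theory fails for these terms, because their matrix elements diverge at the edge of the cloud. The boundary layer there was analyzed by Dalfovo, Pitaevskii and Stringari [3] and by Lundh, Pethick and Smith [4]. Fetter and Feder [5] extended the analysis to excited states. They concluded that the shift is of order $R^{-4}$ with no logarithm, but did not obtain its coefficient. Sum rules [1] and a variational treatment of surface waves [6] do give a logarithm. The closest work to ours is that of Zambelli and Stringari [7], who used sum rules to find the monopole and quadrupole shifts with logarithmic accuracy. Their estimates are upper bounds for the lowest mode of a given symmetry, and the constant under the logarithm depends on the sum rule chosen.

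Rigorous expansions are known for the ground state and its energy, through the work of Gallo and Pelinovsky [8], Gallo [9], and Karali and Sourdis [10]. For the frequencies, convergence was proved in one dimension for a model in which the ground state is replaced by its Thomas-Fermi profile [11]. Convergence for the true problem was listed as open in [12], and we know of no later proof.

In this paper we prove that, for each fixed mode $(n,l)\ne(0,0)$ and $d\le3$,

$$\omega_{nl}^2=\lambda+\frac{4n+2l+d}{R^4}\left\{\Sigma\left[\frac13\ln\frac RA+\frac1{12}-\frac{H_n+H_{n+l+d/2-1}-H_{3/2}}4\right]+\Xi\right\}+O\!\left(\frac{\ln^2R}{R^{16/3}}\right). \tag{2.2}$$

Here $R=\sqrt{2\mu}$, where $\mu$ is the chemical potential, and $H_x=\int_0^1\frac{1-s^x}{1-s}\,ds$ is the harmonic number. With $L=l(l+d-2)$,

$$\begin{aligned}\Sigma&=\tfrac12\left[(4\lambda-d-2)L-(d-2)\lambda(\lambda-d)\right],\\ \Xi&=\tfrac1{48}\left[(5d-2)\lambda^2-(7d-6)(d+2)\lambda-(16\lambda-7d-26)L\right].\end{aligned} \tag{2.3}$$

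The number $A\approx1.268$, defined in (4.13), is the boundary layer constant already known from the ground state energy [5].

Our approach develops the idea, used in [7], of estimating a frequency from the static response. In §4 we compute the response to an arbitrary smooth perturbation of the trap. In §5 we show that it determines every frequency to the stated accuracy, and in §6 we evaluate the result for the harmonic trap.

## §3 Density and Velocity Approach

We set $\hbar$, the atomic mass and a reference trap frequency equal to one. For irrotational flow $\mathbf v=-\nabla\phi$ with a contact interaction $g>0$, the c-number equations of [2], with the trap included, are

$$\partial_t\rho=\nabla\cdot(\rho\nabla\phi),\qquad \partial_t\phi=\tfrac12|\nabla\phi|^2+V_{\rm ext}+g\rho-\frac{\Delta\sqrt\rho}{2\sqrt\rho}. \tag{3.1}$$

We write the position as $Rx$, and put $\mu-V_{\rm ext}=\frac12R^2W(x)$ and $\varepsilon=R^{-2}$. The spherical harmonic trap has $W=1-|x|^2$. In general we assume that $W$ is a fixed smooth function on $\mathbb R^d$, $d\le3$, such that

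- $W\to-\infty$ at infinity;
- $\Omega=\{W>0\}$ is nonempty and connected;
- $\nabla W\neq0$ on $\Gamma=\{W=0\}$.

In terms of $\Psi=R^{-1}\sqrt{2g\rho}\,e^{-i(\phi-\mu t)}$, the system (3.1) is the Gross-Pitaevskii equation $2i\varepsilon\partial_t\Psi=-\varepsilon^2\Delta\Psi+(|\Psi|^2-W)\Psi$. Define

$$\mathcal E_W(v)=\int\left(\varepsilon^2|\nabla v|^2-Wv^2+\tfrac12v^4\right),\qquad \mathcal P[W]=-\min_v\mathcal E_W(v). \tag{3.2}$$

It is standard that for small $\varepsilon$ the minimizer $\psi$ is smooth, positive and unique up to sign. The operators

$$\mathcal L_-=-\varepsilon^2\Delta-W+\psi^2,\qquad \mathcal L_+=\mathcal L_-+2\psi^2 \tag{3.3}$$

satisfy $\mathcal L_-\psi=0$ and $\langle\psi F,\mathcal L_-\psi F\rangle=\varepsilon^2\int\psi^2|\nabla F|^2\geq0$.

Linearizing with $\Psi=\psi+h\sin\omega t+i\psi F\cos\omega t$ gives the Bogoliubov equations $\mathcal L_-(\psi F)=2\varepsilon\omega h$ and $\mathcal L_+h=2\varepsilon\omega\psi F$. Thus $F$ is proportional to the velocity potential and $\psi h$ to the density fluctuation. Eliminating $h$, we find $a(F,G)=\omega^2b(F,G)$ for all $G$, where

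$$a(F,G)=\tfrac12\int\psi^2\,\nabla F\cdot\nabla G,\qquad b(F,G)=2\langle\psi F,\mathcal L_+^{-1}\psi G\rangle. \tag{3.4}$$

Here $\psi F$ and $\psi G$ range over the form domain of $\mathcal L_\pm$, and we abbreviate $a(F,F)$ to $a(F)$. No term of the linearized system has been dropped. Its eigenvalues $0=\omega_0^2<\omega_1^2\le\cdots$ are the min-max values of $a/b$.

The Thomas-Fermi wave equation is

$$-\tfrac12\nabla\cdot(W\nabla F)=\lambda F\quad\text{in }\Omega. \tag{3.5}$$

It is defined by the form $a_0(F)=\frac12\int_\Omega W|\nabla F|^2$ on all $F\in L^2(\Omega)$ for which $a_0$ is finite. By the theorem of Baouendi and Goulaouic [13], it has discrete spectrum $0=\lambda_0<\lambda_1\le\cdots$, and its eigenfunctions are smooth on $\overline\Omega$. We extend them linearly to functions in $C_c^\infty(\mathbb R^d)$.

Throughout, $W_\pm=\max(\pm W,0)$ and

$$\delta=\varepsilon^{2/3},\qquad \Lambda=\ln(1/\delta),\qquad \sigma=\delta+|W|,\qquad \|v\|_*^2=\int\left(\varepsilon^2|\nabla v|^2+\sigma v^2\right). \tag{3.6}$$

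An unmarked norm is that of $L^2$. The constants in $\lesssim$ and $O(\cdot)$ are independent of small $\varepsilon$, but may depend on $W$ and on the fixed mode or perturbation considered.

## §4 Ground State Expansion

**Pointwise bounds.** We first show that

$$\psi^2\lesssim\delta+W_+\ \text{ everywhere},\qquad \psi^2\gtrsim\sigma\ \text{ where }W\ge-2\delta. \tag{4.1}$$

On the ball of radius $\delta$ about any point $x_0$ we have $W\le w:=W_+(x_0)+C\delta$. The function $h=\sqrt{2d+8}\,\varepsilon\delta/(\delta^2-|x-x_0|^2)$ satisfies $\varepsilon^2\Delta h\le h^3$. At the maximum of $\psi-h$ we therefore have $(\psi^2-w)\psi\le h^3$, which forces $\psi-h\le\sqrt w$. Since $h(x_0)\lesssim\delta^{1/2}$, the upper bound follows.

Next suppose that $w:=W(x_0)\ge C_0\delta$, with $C_0$ large. On a ball of radius $cw$ about $x_0$ we have $W\ge w/2$. The first Dirichlet eigenfunction $h$ of this ball satisfies $-\varepsilon^2\Delta h\le wh/4$. Take the largest multiple of $h$ lying below $\psi$. At the point of contact, $(\psi^2-W)\psi=\varepsilon^2\Delta\psi\ge-w\psi/4$, so $\psi^2\ge w/4$ there. As $h$ is largest at the center, $\psi(x_0)^2\ge w/4$ as well.

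Finally, $|\Delta\psi|\lesssim\delta^{-2}\psi$ within a distance $O(\delta)$ of $\Gamma$. Harnack's inequality on the scale $\delta$ then extends the lower bound to $W\ge-2\delta$.

Now let $q\ge0$ satisfy $q\gtrsim\sigma$ where $W\ge-2\delta$. For small fixed $\theta>0$ we have $\mathcal L_-+q\ge\theta\mathcal L_-+q\ge-\theta\varepsilon^2\Delta+q-\theta W$, and hence

$$\langle v,(\mathcal L_-+q)v\rangle\gtrsim\|v\|_*^2. \tag{4.2}$$

By (4.1), this applies to $\mathcal L_+$.

**The boundary layer.** As in [3, 8, 10], we use the Hastings-McLeod solution [14] of

$$U''=U^3-yU. \tag{4.3}$$

It is positive, and it decays with its derivatives faster than exponentially as $y\to-\infty$. As $y\to+\infty$ it has the expansion $U\sim\sqrt y\,(1-\frac18y^{-3}+\cdots)$, which may be differentiated term by term.

Choose a smooth $\beta>0$ equal to $|\nabla W|$ near $\Gamma$, and set

$$\tau=(\varepsilon\beta)^{2/3},\qquad y=W/\tau,\qquad u=\tau^{1/2}U(y),\qquad \gamma=\nabla\ln\tau.$$

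We cut $u$ off smoothly outside a fixed neighborhood of $\overline\Omega$. This produces only exponentially small terms, which we omit.

Put $U_1=\frac12U-yU'$ and $U_2=\frac12U_1-yU_1'$. Both are $O(y^{-5/2})$ at $+\infty$. Then

$$\nabla u=\tau^{-1/2}U'\nabla W+\tau^{1/2}U_1\gamma, \tag{4.4}$$

and the residual $e_0=-\varepsilon^2\Delta u-Wu+u^3$ is given by

$$\frac{e_0}{\varepsilon^2}=\tau^{-1/2}\left[\frac{\beta^2-|\nabla W|^2}{W}\,yU''-U'\Delta W-2U_1'\,\gamma\cdot\nabla W\right]-\tau^{1/2}\left[U_1\nabla\cdot\gamma+U_2|\gamma|^2\right]. \tag{4.5}$$

Thus $|e_0|\lesssim\varepsilon^2\sigma^{-1/2}$ on a fixed bounded support, and $\int e_0^2/\sigma\lesssim\delta^5$. The difference $v=\psi-u$ solves $(\mathcal L_-+\psi u+u^2)v=-e_0$. From (4.2) and (4.1),

$$\|v\|_*\lesssim\delta^{5/2},\qquad |v|\lesssim\sigma^{1/2}. \tag{4.6}$$

It follows that $\varepsilon^2\Delta\psi=(\psi^2-W)\psi=\tau^{3/2}U''+O(\sigma|v|)$ has $L^2$ norm $O(\delta^2)$ on any fixed ball $\mathcal B$. Using the interior elliptic estimate and $W_-\psi\le|\psi^2-W|\psi$, we get

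$$\varepsilon^2\|\psi\|_{H^2(\mathcal B)}+\|W_-\psi\|_{L^2(\mathcal B)}\lesssim\delta^2. \tag{4.7}$$

**Perturbing the trap.** Let $W_t=W+t\varphi$, where $\varphi\in C_c^\infty$ and $t$ is now a small parameter. We need to expand $\mathcal P[W_t]$ together with its first two $t$-derivatives. Differentiation at fixed $x$ would cost a factor $\delta^{-1}$ each time, so we use coordinates that move with the edge.

Construct $u_t$ from $W_t$ as above, with $\beta_t$ smooth in $t$. Let $\Phi_t$ be the flow of a compactly supported vector field equal to $-\varphi\nabla W_t/|\nabla W_t|^2$ near $\Gamma$. Then $W_t\circ\Phi_t=k_tW$, where $k_t$ is smooth and positive, and equals one near $\Gamma$ and near infinity.

Consequently $y_t\circ\Phi_t$ is $y$ times a smooth positive function independent of $\varepsilon$. In these coordinates, $\partial_t$ acts on functions of $y$ as a bounded multiple of $y\partial_y$, which preserves the rates of growth and decay used above. The functions $\tilde u=u_t\circ\Phi_t$ and $\tilde e_0=e_{0,t}\circ\Phi_t$ therefore satisfy

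$$|\partial_t^i\tilde u|\lesssim\sigma^{1/2},\qquad|\partial_t^i\tilde e_0|\lesssim\varepsilon^2\sigma^{-1/2},\qquad i\le2.$$

The energy difference $\mathcal G(t,v)=\mathcal E_{W_t}(u_t+v\circ\Phi_t^{-1})-\mathcal E_{W_t}(u_t)$ equals

$$\int\left[2\tilde e_0v+\varepsilon^2|(D\Phi_t)^{-T}\nabla v|^2+(3\tilde u^2-k_tW)v^2+2\tilde uv^3+\tfrac12v^4\right]\det D\Phi_t\,dx. \tag{4.8}$$

At $t=0$ and $v=\psi-u$, the bounds (4.6) give

$$|\partial_t^i\mathcal G|\lesssim\delta^5\quad(i\le2),\qquad |\partial_t\partial_v\mathcal G[h]|\lesssim\delta^{5/2}\|h\|_*,\qquad \partial_v^2\mathcal G=2\mathcal L_+.$$

The positive minimizer is unique and nondegenerate, so it depends smoothly on $t$. The first two derivatives of $\min_v\mathcal G$ are $\partial_t\mathcal G$ and

$$\partial_t^2\mathcal G-\langle\partial_t\partial_v\mathcal G,(2\mathcal L_+)^{-1}\partial_t\partial_v\mathcal G\rangle.$$

By (4.2), both are $O(\delta^5)$. Hence $\mathcal P[W_t]+\mathcal E_{W_t}(u_t)$ and its first two derivatives at $t=0$ are $O(\delta^5)$.

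**The energy of $u_t$.** We suppress the index $t$. Let $f$ be smooth and independent of $\varepsilon$. Let $q(y)$ be smooth except for a jump or logarithm at $0$, with $(y\partial_y)^iq=O(|y|^{-3})$ at infinity for $i\le2$. Integrating over a fixed bounded neighborhood of $\overline\Omega$, we have

$$\int f\,q(y)\,dx=\int_{\mathbb R}q\,dy\int_\Gamma\frac{f\tau}{|\nabla W|}\,dS+O(\delta^2), \tag{4.9}$$

and this may be differentiated twice in $t$. To see this, use $W/\beta^{2/3}=\delta y$ as a coordinate near $\Gamma$. That part of the integral becomes $\delta\int\bar f(t,\delta y)q(y)\,dy$ with $\bar f$ smooth, and replacing $\delta y$ by $0$ costs $O(\delta^2)$. The part away from $\Gamma$ is $O(\delta^3)$.

Now

$$\mathcal E_W(u)+\tfrac12\int W_+^2=\int\left[\varepsilon^2|\nabla u|^2+\tau^2p(y)\right],\qquad p=\tfrac12U^4-yU^2+\tfrac12y_+^2.$$

Here $p=O(y^{-4})$. By (4.3), it is the derivative of $\frac13\left[UU'-y(U'^2+yU^2-\frac12U^4)\right]+\frac16y_+^3$, so $\int p\,dy=\frac1{12}$. Thus

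$$\int\tau^2p=\frac{\varepsilon^2}{12}\int_\Gamma|\nabla W|\,dS+O(\delta^4). \tag{4.10}$$

For the gradient term, define $Z$ and the constant $z_0$ by

$$Z(y)=\int_{-\infty}^yU'^2=\tfrac14\ln y+z_0+O(y^{-3}),\qquad y\to+\infty.$$

By (4.9), the terms of $|\nabla u|^2$ containing $U_1$ integrate to $O(\delta)$. The remaining term is

$$\tau^{-1}U'^2|\nabla W|^2=\nabla W\cdot\nabla[Z(y)]+yU'^2\,\gamma\cdot\nabla W.$$

We integrate the first part by parts. Applying (4.9) to $Z-(\frac14\ln y+z_0)1_{y>0}$ and to $yU'^2-\frac14 1_{y>0}$, we find

$$\begin{aligned}\int|\nabla u|^2&=\int_\Omega\left[-\left(\tfrac14\ln\tfrac W\tau+z_0\right)\Delta W+\tfrac14\gamma\cdot\nabla W\right]+O(\delta)\\&=-\tfrac14\int_\Omega\Delta W\ln W+\int_\Gamma|\nabla W|\left(z_0-\tfrac14\ln\tau\right)dS+O(\delta).\end{aligned} \tag{4.11}$$

We have shown that $\mathcal P[W]=\frac12\int W_+^2-\varepsilon^2T[W]+O(\delta^4)$, with the same error for two $t$-derivatives, where

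$$T[W]=-\frac14\int_\Omega\Delta W\,\ln W+\int_\Gamma|\nabla W|\left[z_0+\frac1{12}-\frac16\ln\left(\varepsilon|\nabla W|\right)\right]dS. \tag{4.12}$$

For comparison with earlier work we also introduce

$$A=\tfrac12e^{2-3z_0}. \tag{4.13}$$

For any functional $X$, write $X'(\varphi)$ and $X''(\varphi)$ for the first two derivatives of $X[W+t\varphi]$ at $t=0$. Since $\partial_t\psi=\mathcal L_+^{-1}(\varphi\psi)$, we have $\mathcal P'(\varphi)=\int\psi^2\varphi$ and $\mathcal P''(\varphi)=b(\varphi)$. Therefore, for every fixed $F\in C_c^\infty(\mathbb R^d)$,

$$\begin{aligned}a(F)&=a_0(F)-\tfrac12\varepsilon^2\,T'(|\nabla F|^2)+O(\delta^4),\\ b(F)&=\int_\Omega F^2-\varepsilon^2\,T''(F)+O(\delta^4).\end{aligned} \tag{4.14}$$

Both derivatives of $T$ are $O(\Lambda)$.

## §5 Density Fluctuation Expansion

Inserting trial functions into (4.14) gives only variational estimates. To obtain the frequencies themselves, we must exclude additional low modes living at the edge and control the change in the eigenfunctions.

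**Weighted estimates.** Fix $s_0\in(0,\frac14]$ so small that $\nabla W\ne0$ where $|W|\le s_0$, and put $[F]^2=a(F)+\int_{W>s_0}F^2$. We integrate along the gradient lines of $W$ from the level $s_0$. The trace inequality at that level, the Cauchy-Schwarz inequality and (4.1) give

$$\int_{W=s}F^2\,dS\lesssim[F]^2\ln\frac1{\delta+|s|},\qquad-2\delta\le s\le s_0. \tag{5.1}$$

Let $\zeta$ be a cutoff equal to $0$ for $W\ge-\delta$ and to $1$ for $W\le-2\delta$, with $|\nabla\zeta|\lesssim\delta^{-1}$. Since $\mathcal L_-\ge-W$, it follows from (4.1) and (5.1) that

$$\int|W|\zeta^2\psi^2F^2\le\varepsilon^2\int\psi^2|\nabla(\zeta F)|^2\lesssim\delta^3\Lambda[F]^2.$$

With $\sigma_1=\min(\sigma,1)$, these two estimates give

$$\int\frac{\psi^2F^2}{\sigma_1^2}\lesssim\Lambda^2[F]^2,\qquad \int_{W<s}\frac{\psi^2F^2}{\sigma}\lesssim s\ln\frac1s\,[F]^2\quad(\delta\le s\le s_0). \tag{5.2}$$

In particular, by (4.2),

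$$b(F)\lesssim\int\frac{\psi^2F^2}\sigma\lesssim[F]^2. \tag{5.3}$$

Conversely, let $\bar F$ be the mean of $F$ on the connected set $\{W>s_0\}$. Poincaré's inequality gives $[F-\bar F]^2\lesssim a(F)$, so $\bar F^2b(1)\lesssim a(F)+b(F)$. Also $b(1)\ge(\int\psi^2)^2/\int\psi^4\gtrsim1$, by the Cauchy-Schwarz inequality and $\mathcal L_+\psi=2\psi^3$. Thus $[F]^2$ and $a(F)+b(F)$ are equivalent, uniformly in $\varepsilon$.

**Convergence of the spectrum.** Testing with the first $j+1$ eigenfunctions of (3.5) and using (4.14) gives $\limsup\omega_j^2\le\lambda_j$.

For the reverse inequality, take $b$-orthonormal eigenfunctions $F_0^\varepsilon,\dots,F_j^\varepsilon$ along a sequence realizing $\liminf\omega_j^2$. Their norms $[F_i^\varepsilon]$ are bounded. A subsequence converges weakly in $H^1_{\rm loc}(\Omega)$ and strongly in $L^2_{\rm loc}(\Omega)$, and the limits $F_i$ lie in $L^2(\Omega)$ by (5.1).

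For $\varphi\in C_c^\infty(\Omega)$, estimates (5.2) and (5.3) give

$$\limsup b(F_i^\varepsilon-\varphi)\lesssim\|F_i-\varphi\|^2_{L^2(\Omega)}.$$

On such test functions $b$ tends to the $L^2$ product, by (4.14). Approximating each $F_i$ by test functions shows that the $F_i$ are orthonormal.

By (4.6), $\psi\to\sqrt W$ in $L^2_{\rm loc}(\Omega)$. Weak lower semicontinuity then gives $a_0(\sum c_iF_i)\le\liminf\omega_j^2\sum c_i^2$. By the min-max principle,

$$\omega_j^2\to\lambda_j\quad\text{for every }j. \tag{5.4}$$

**The density fluctuation.** Let $F$ solve (3.5) with $\lambda>0$, and set $\xi=-\nabla F/(2\lambda)$. The continuity equation suggests the density fluctuation $2\psi h=\nabla\cdot(\psi^2\xi)$, that is,

$$h=\xi\cdot\nabla\psi+\tfrac12(\nabla\cdot\xi)\psi.$$

An integration by parts gives

$$a(F,G)-\lambda b(F,G)=2\lambda\langle e,\psi G\rangle,\qquad e=h-\mathcal L_+^{-1}(\psi F). \tag{5.5}$$

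The ground state equation implies $\mathcal L_+\partial_i\psi=\psi\,\partial_iW$ and $\mathcal L_+\psi=2W\psi+2\varepsilon^2\Delta\psi$. These yield the exact identity

$$\mathcal L_+h=\psi\,\nabla\cdot(W\xi)+\varepsilon^2\Big[(\nabla\cdot\xi)\Delta\psi-2\,\partial_i\xi_k\,\partial_i\partial_k\psi-(\Delta\xi+\nabla\nabla\cdot\xi)\cdot\nabla\psi-\tfrac12\psi\,\Delta\nabla\cdot\xi\Big].$$

The smooth, compactly supported function $\nabla\cdot(W\xi)-F$ vanishes on $\Omega$, so it is $O(W_-)$. By (4.7), $\|\mathcal L_+e\|\lesssim\delta^2$.

Now (4.2) gives both $\delta\|e\|\lesssim\|\mathcal L_+e\|$ and

$$\langle\sigma_1e,\mathcal L_+e\rangle=\langle\sigma_1^{1/2}e,\mathcal L_+\sigma_1^{1/2}e\rangle-\varepsilon^2\int|\nabla\sigma_1^{1/2}|^2e^2\ge c\|\sigma_1e\|^2-C\delta^2\|e\|^2.$$

Hence $\|\sigma_1e\|\lesssim\delta^2$. Combining this with (5.5) and (5.2), we obtain

$$|a(F,G)-\lambda b(F,G)|\lesssim\delta^2\Lambda\,[G]\quad\text{for all }G. \tag{5.6}$$

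**The frequency shift.** The error in the eigenvalues is quadratic in this residual, as in the Temple-Kato argument [15]. Use $a+b$ as the inner product $(\cdot,\cdot)$, and define $K$ by $b(F,G)=(KF,G)$. This operator is compact and self-adjoint, with eigenvalues $(1+\omega_j^2)^{-1}$.

Let $E$ be the eigenspace of $\lambda$ in (3.5), let $m=\dim E$, and put $\kappa=(1+\lambda)^{-1}$. By (5.6), $(K-\kappa)F$ has norm $O(\delta^2\Lambda)$ for unit vectors $F\in E$. By (5.4), exactly $m$ eigenvalues of $K$ tend to $\kappa$, and the others stay a fixed distance away.

Let $\Pi$ be the spectral projection for those $m$ eigenvalues. Then $F^\perp=F-\Pi F$ has norm $O(\delta^2\Lambda)$, and

$$((K-\kappa)F^\perp,F^\perp)=((K-\kappa)F,F^\perp)=O(\delta^4\Lambda^2).$$

Thus $\Pi$ maps $E$ bijectively onto the range of $\Pi$ and changes Rayleigh quotients by $O(\delta^4\Lambda^2)$. To this accuracy, the $m$ squared frequencies are the min-max values of $a/b$ on $E$. Substituting (4.14), we have proved the following.

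**Theorem.** *Let $W$ satisfy the assumptions of §3. Let $\lambda=\lambda_j=\dots=\lambda_{j+m-1}>0$ be an eigenvalue of (3.5) of multiplicity $m$, with eigenspace $E$. Let $q_0\le\dots\le q_{m-1}$ be the eigenvalues, relative to the $L^2(\Omega)$ product on $E$, of the quadratic form*

$$Q(F)=\lambda\,T''(F)-\tfrac12\,T'(|\nabla F|^2), \tag{5.7}$$

*where $T$ is the functional (4.12). Then, as $R\to\infty$,*

$$\omega_{j+i}^2=\lambda+\frac{q_i}{R^4}+O\!\left(\frac{\ln^2R}{R^{16/3}}\right),\qquad 0\le i<m. \tag{5.8}$$

The form $Q$ is affine in $\ln R$. Apart from the single number $z_0$, it involves only the trap and the Thomas-Fermi modes.

## §6 Dispersion Relations

We now take $W=1-r^2$ and put $\alpha=l+\frac d2-1$. A complete set of solutions of (3.5), with eigenvalues (2.1), is

$$F=f(r)Y_l,\qquad f=r^lP(r^2),\qquad P(s)=P_n^{(0,\alpha)}(2s-1),\qquad \int_\Omega F^2=\frac1{4n+2l+d}. \tag{6.1}$$

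Here $P_n^{(0,\alpha)}$ is a Jacobi polynomial, so that $f(1)=1$, and $Y_l$ is a real normalized spherical harmonic. For $d=1$, $l\in\{0,1\}$ labels the parity. The form $Q$ is invariant under $O(d)$, and each $l$ occurs at most once in a given level, so $Q$ is diagonal in this basis.

Let $f_k=f^{(k)}(1)$. Let $D$ and $D_1$ be the value and derivative at $r=1$ of the radial part of $\Delta F$, so that

$$D=f_2+(d-1)f_1-L,\qquad D_1=f_3+(d-1)(f_2-f_1)-L(f_1-2).$$

Equation (3.5) reads $W\Delta F=2(r\partial_r-\lambda)F$. At $r=1$, this equation and its first two derivatives give

$$f_1=\lambda,\qquad D=\lambda(\lambda-1)-f_2,\qquad D+2D_1=(\lambda-2)f_2-f_3.$$

Solving, we find

$$\begin{aligned}2D&=\lambda^2+(d-2)\lambda-L,\qquad 2f_2=\lambda^2-d\lambda+L,\\6f_3&=\lambda^3-(3d+1)\lambda^2+(2d^2+3d-2)\lambda+(5\lambda-2d-7)L.\end{aligned} \tag{6.2}$$

Write $\mathcal DX=\lambda X''(F)-\frac12X'(|\nabla F|^2)$, so that $Q=\mathcal DT$. We split (4.12) as

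$$T=\left(z_0+\tfrac1{12}-\tfrac16\ln2\varepsilon\right)S-\tfrac14B-\tfrac16M, \tag{6.3}$$

where

$$S=-\int_\Omega\Delta W,\qquad B=\int_\Omega\Delta W\ln W,\qquad M=\int_\Gamma|\nabla W|\ln\frac{|\nabla W|}2\,dS.$$

**The terms $S$ and $B$.** Both are contained in

$$J_z=\int_\Omega W^z\Delta W=-S+zB+O(z^2).$$

In the moving coordinates of §4, $J_z[W_t]$ is smooth in $t$ and analytic for $\operatorname{Re}z>-1$. We may therefore compute for $\operatorname{Re}z>2$, where no boundary terms occur, and continue to $z=0$. Since $\Delta W$ is constant,

$$\begin{aligned}J_z'(\varphi)&=\int_\Omega W^z\Delta\varphi+z\,\Delta W\int_\Omega W^{z-1}\varphi,\\ J_z''(F)&=2z\int_\Omega W^{z-1}F\Delta F+z(z-1)\,\Delta W\int_\Omega W^{z-2}F^2.\end{aligned}$$

We integrate $\int W^{z-1}|\nabla F|^2$ by parts and use $\nabla W\cdot\nabla F=-2\lambda F-W\Delta F$. The terms in $F^2$ cancel, leaving

$$\mathcal DJ_z=z\left[2\lambda+\left(1-\tfrac z2\right)\Delta W\right]\int_\Omega W^{z-1}F\Delta F-\tfrac12\int_\Omega W^z\Delta|\nabla F|^2. \tag{6.4}$$

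Next we integrate the last term by parts twice, using $r\partial_r|\nabla F|^2=2\nabla F\cdot\nabla(r\partial_rF-F)$. This gives

$$\mathcal DJ_z=z\int_\Omega W^{z-1}F\,(2\lambda-2d+dz+2+2r\partial_r)\Delta F-4z(z-1)\int_\Omega W^{z-2}F\,r^2\partial_r^2F. \tag{6.5}$$

Each of $\Delta F$, $r\partial_r\Delta F$ and $r^2\partial_r^2F$ is $r^lY_l$ times a polynomial in $W$ of degree at most $n$. The first two polynomials have constant terms $D$ and $D_1$. The third begins $f_2-\frac12[f_3+(2-l)f_2]W$.

With $s=r^2$, all the integrals reduce to one that follows from Rodrigues' formula:

$$I(z)=\int_0^1s^\alpha P(s)(1-s)^{z-1}ds=\frac{(1-z)_n}{n!}\,\frac{\Gamma(n+\alpha+1)\,\Gamma(z)}{\Gamma(n+\alpha+1+z)}. \tag{6.6}$$

Here $(\cdot)_n$ is the rising factorial and $\Gamma$ is the gamma function. Put $H=H_n+H_{n+\alpha}$. Near $z=0$ we have $I(z+k)=O(z)$ for $1\le k\le n$, while

$$zI(z)=1-Hz+O(z^2),\qquad (z-1)I(z-1)=\frac{(n+1-z)(n+\alpha+z)}{1-z}\,I(z).$$

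Only the polynomial coefficients listed above therefore contribute through first order in $z$. Using $2(n+1)(n+\alpha)=\lambda+l+d-2$, we obtain

$$\mathcal DJ_z=(1-Hz)\Big\{(\lambda-d+1)D+D_1-(\lambda+d)f_2-f_3+z\left(f_3-\lambda f_2+\tfrac d2D\right)\Big\}+O(z^2).$$

Substitution of (6.2) gives, with $\Sigma$ as in (2.3),

$$\begin{aligned}\mathcal DS&=\Sigma,\\ \mathcal DB&=H\Sigma+\tfrac1{12}\left[-4\lambda^3+(3d-2)\lambda^2+(7d^2-4)\lambda+(4\lambda-7d-14)L\right].\end{aligned} \tag{6.7}$$

**The term $M$.** The edge for $W+t\varphi$ lies at $r=1+\frac12t\varphi+O(t^2)$. Let $d\theta$ be the measure on the unit sphere, and evaluate $\varphi$ and its derivatives there. On the displaced edge,

$$\begin{aligned}\tfrac14|\nabla W_t|^2&=1+t(\varphi-\varphi_r)+t^2\left(\tfrac14|\nabla\varphi|^2-\tfrac12\varphi\varphi_{rr}\right)+O(t^3),\\ |\nabla W_t|\,dS&=\left[2+t(d\,\varphi-\varphi_r)+O(t^2)\right]d\theta.\end{aligned}$$

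Hence

$$M'(\varphi)=\int(\varphi-\varphi_r)\,d\theta,\qquad M''(\varphi)=\int\left[\tfrac12|\nabla\varphi|^2-\varphi\varphi_{rr}+(d-1)\varphi(\varphi-\varphi_r)\right]d\theta.$$

Since $\int|\nabla F|^2d\theta=f'^2+Lf^2/r^2$, we find

$$\mathcal DM=\tfrac12(\lambda-1)\left[\lambda^2-2(d-1)\lambda+3L\right]. \tag{6.8}$$

**The spectrum.** When (6.7) and (6.8) are inserted in (6.3), the terms in $\lambda^3$ cancel and we are left with

$$Q(F)=\Sigma\left[\tfrac13\ln R+z_0+\tfrac1{12}-\tfrac16\ln2-\tfrac14H\right]+\Xi. \tag{6.9}$$

We divide by the norm in (6.1), and use (4.13) together with $H_{3/2}=\frac83-2\ln2$. The theorem then gives (2.2), which completes its proof.

For $d=3$, the expansion of $\mathcal P'$ also gives

$$\frac1{8\pi}\int\psi^2=\frac1{15}-\frac{1}{2R^4}\left[\ln\frac RA+\frac7{12}\right]+O(R^{-16/3}).$$

This is Eq. (29) of Fetter and Feder [5]. It identifies $A$ with their constant, and the value $1.268$ is theirs. It also shows that in three dimensions $R$ may be replaced in (2.2) by the usual Thomas-Fermi radius at the given particle number, with no change in the error.

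Writing the three-dimensional shift of $\omega^2$ as $c_1R^{-4}[\ln(R/A)+c_2]$, we have the following examples.

| $(n,l)$ | $\lambda$ | $c_1$ | $c_2$ |
|---|---|---|---|
| $(0,2)$ | $2$ | $70/3$ | $-1/10$ |
| $(0,3)$ | $3$ | $126$ | $-31/70$ |
| $(1,0)$ | $5$ | $-35/3$ | $1/8$ |
| $(1,1)$ | $8$ | $21$ | $-7/40$ |
| $(2,0)$ | $14$ | $-847/3$ | $-263/110$ |

Two frequencies are fixed exactly by symmetry. These are the dipole mode, with $\lambda=1$ and $L=d-1$, and the two-dimensional breathing mode [16], with $\lambda=4$ and $L=0$. In both cases (2.3) gives $\Sigma=\Xi=0$, although neither condition was imposed in the derivation.

The table shows that the logarithm is present, contrary to the conclusion of [5]. The monopole and quadrupole values of $c_1$ agree with Zambelli and Stringari [7]. The monopole value $c_2=\frac18$ agrees with their estimate from the compressibility sum rule, which is thus exact at this order.

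For the quadrupole they report $-\frac35$ from that sum rule, where we find $-\frac1{10}$. The difference appears to be a slip in their Eq. (C9). In their notation, expanding their Eqs. (D1) and (D2) about the sphere gives a total kinetic energy proportional to $\ln(2R/\delta_0)-\frac23=\frac43\ln(R/A)$. Its anisotropy, which determines their shift, is proportional to $\ln(2R/\delta_0)-\frac45=\frac43\left[\ln(R/A)-\frac1{10}\right]$. This agrees with our value.

Finally, (6.4) used only the constancy of $\Delta W$, so it holds in anisotropic harmonic traps too. Letting $z\to0$ gives the logarithmic part of (5.7) for every mode of such a trap:

$$Q(F)=\frac{\ln R}3\left[\frac12\int_\Omega\Delta|\nabla F|^2-(2\lambda+\Delta W)\int_\Gamma\frac{F\Delta F}{|\nabla W|}\,dS\right]+O(1). \tag{6.10}$$

## §7 Conclusion

We have proved that the spectrum of the full linearized density and velocity equations converges to the Thomas-Fermi spectrum in every trap satisfying the assumptions of §3. The corrections of order $R^{-4}\ln R$ and $R^{-4}$ are given by the first two variations of the explicit functional (4.12). For the spherical harmonic trap they take the closed form (2.2) for all $n$ and $l$, which answers the question of Yee and Myers at this order.

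The result concerns a fixed mode as $R\to\infty$, and we do not claim uniformity in $n$ and $l$. It is also a statement about the c-number theory, so the shifts due to quantum fluctuations [17] are separate. It would be interesting to find the next term, expected at order $R^{-16/3}$, and to treat modes whose wavelength is comparable to the thickness of the boundary layer.
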